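\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Admissible boundary values via the Weyl function]{Admissible boundary values for the defocusing nonlinear Schr\"odinger equation: a short proof via the Weyl function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Suppose that a spatially decaying solution of the defocusing nonlinear Schr\"odinger equation on the half-line has Dirichlet and Neumann values which approach $\alpha e^{i\omega t}$ and $ce^{i\omega t}$ as $t\to\infty$. Lenells showed that $(\alpha,\omega,c)$ must then lie in one of five explicit families. We give a short proof of this theorem, based on the inequality $|a|^2-|b|^2\geq 1$ for the spectral functions and on a scalar Riccati equation. The proof needs no rate of convergence. It also gives a sharper conclusion: two of the five families never occur, and $c$ is an explicit single-valued function of $\alpha$ and $\omega$.
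\end{abstract}

\maketitle

\noindent
{\small{\sc AMS Subject Classification (2020)}: 35Q55, 37K15.}

\noindent
{\small{\sc Keywords}: Initial-boundary value problem, Dirichlet to Neumann map, Weyl function.}

\section{Introduction}

The unified transform \cite{F1997, FIS2005} represents the solution of an integrable equation on the half-line by a Riemann-Hilbert problem, from which long time asymptotics can be extracted. For the nonlinear Schr\"odinger (NLS) equation, this representation requires both the Dirichlet and the Neumann value, although only one of them can be prescribed. When the boundary data do not decay in time, one therefore has to find out first which asymptotic behaviors of the two values are compatible.

The basic example is that of a single frequency,
\begin{align}\label{single}
q(0,t)\sim \alpha e^{i\omega t}, \qquad q_x(0,t)\sim ce^{i\omega t}, \qquad t\to\infty,
\end{align}
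with $\alpha>0$, $\omega\in\R$, and $c\in\C$. For the focusing NLS, Boutet de Monvel, Its, Kotlyarov, and Shepelsky \cite{BIK2009, BKS2009} found two families of triples $(\alpha,\omega,c)$, by studying the zeros of a quartic polynomial attached to the $t$-part of the Lax pair. Lenells \cite{L2015} carried this approach over to the defocusing NLS and showed that every possible triple lies in one of five families. His proof constructs an eigenfunction normalized at $t=\infty$, derives a global relation, and examines the positions of branch cuts relative to a cubic curve in nine cases. To exclude simple real zeros, it also relies on a theorem of Lenells and Fokas \cite{LF2015}.

The purpose of this paper is to give a proof which needs none of these ingredients. We use only the spectral functions $a(t,k)$ and $b(t,k)$ of the $x$-part, which satisfy $|a|^2-|b|^2\geq 1$ for $\im k>0$. Since $|b/a|<1$, the Riccati equation in $t$ forces the Weyl function $b/a$ to converge, up to the factor $e^{i\omega t}$. The limit provides an analytic square root of the quartic in the upper half-plane. Since $|a|\geq 1$, the growth rate of $|a|$ is nonnegative, and this forces the quartic to have a multiple zero. What remains is a comparison of coefficients.

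The closest earlier argument is in \cite{L2015b}, where Lenells used the analyticity and contractivity of $b/a$, together with the global relation, to treat boundary values which are \emph{exactly} periodic for large $t$. The time evolution of the Weyl function, and its recovery from the boundary values for $k$ in a suitable region, are due to L.~A.~Sakhnovich and A.~L.~Sakhnovich; see \cite{S2014} and the references there. Our use of the growth rate of $|a|$ is analogous to the use of the Lyapunov exponent as a nonnegative harmonic function in spectral theory \cite{JM1982}. The contribution here is to pass to the limit $t\to\infty$ directly in the two bounds $|b/a|<1$ and $|a|\geq1$.

Section \ref{mainsec} states the theorem of \cite{L2015} and a sharper version of it. Section \ref{eigensec} recalls the spectral functions, Section \ref{proofsec} contains the proof, and Section \ref{analysissec} discusses the triples that remain. The appendix deals with a technical point which is implicit in \cite{L2015}.

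\section{Main Result}\label{mainsec}

We study the defocusing NLS equation
\begin{align}\label{nls}
iq_t+q_{xx}-2|q|^2q=0, \qquad x>0, \quad t>0.
\end{align}
The following two notions are those of \cite{L2015}.

\begin{definition}\label{soldef}
By a \emph{solution in the quarter plane} we mean a function $q\in C^\infty([0,\infty)\times[0,\infty))$ which satisfies (\ref{nls}) and is of Schwartz class in $x\in[0,\infty)$ for every fixed $t\geq0$.
\end{definition}

\begin{definition}
Let $\alpha>0$, $\omega\in\R$, and $c\in\C$. We call $(\alpha,\omega,c)$ \emph{admissible} if, for some solution $q$ in the quarter plane, both $q(0,t)-\alpha e^{i\omega t}$ and $q_x(0,t)-ce^{i\omega t}$ are $O(t^{-7/2})$ as $t\to\infty$.
\end{definition}

We write $c=c_1+ic_2$ with $c_1,c_2\in\R$. Two of the five families are parametrized by
\begin{align}\label{param}
\alpha=-\frac{4K^3+\omega K}{c_2}, \qquad
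c_1=\pm\sqrt{\Big(\alpha^2+\frac{\omega}{2}\Big)^2-c_2^2-2K^2(6K^2+\omega)}, \qquad K>0.
\end{align}

\begin{theorem}[Lenells \cite{L2015}]\label{fiveth}
An admissible triple lies in one of the following five pairwise disjoint families:
\begin{itemize}
\item[(a)] $c=\pm\sqrt{\frac{(\omega+3\alpha^2)^3}{27\alpha^2}}+\frac{i|\omega|^{3/2}}{3\sqrt{3}\,\alpha}$, where $-3\alpha^2\leq\omega<0$;
\item[(b)] the triples \textup{(\ref{param})} with $-12K^2<\omega<-4K^2$ and $0<c_2\leq-\frac{4K^2+\omega}{2}$;
\item[(c)] $c=i\alpha\sqrt{-2\alpha^2-\omega}$, where $\omega<-3\alpha^2$;
\item[(d)] $c=\pm\alpha\sqrt{\omega+\alpha^2}$, where $\omega\geq-\alpha^2$;
\item[(e)] the triples \textup{(\ref{param})} with $-4K^2<\omega\leq-3K^2$ and $-\frac{4K^2+\omega}{2}\leq c_2<0$.
\end{itemize}
\end{theorem}

We prove the following statement, which has a weaker hypothesis and a stronger conclusion.

\begin{theorem}\label{mainth}
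Let $\alpha>0$, $\omega\in\R$, and $c\in\C$. Suppose that $q$ is a solution in the quarter plane such that
\begin{align}\label{hyp}
q(0,t)-\alpha e^{i\omega t}\to0, \qquad q_x(0,t)-ce^{i\omega t}\to0, \qquad t\to\infty.
\end{align}
Then
\begin{align}\label{DN}
c=\begin{cases}
-\alpha\sqrt{\omega+\alpha^2}, & \omega\geq0,\\[1mm]
-\sqrt{\dfrac{(\omega+3\alpha^2)^3}{27\alpha^2}}+\dfrac{i|\omega|^{3/2}}{3\sqrt{3}\,\alpha}, & -3\alpha^2\leq\omega<0,\\[4mm]
i\alpha\sqrt{-2\alpha^2-\omega}, & \omega<-3\alpha^2.
\end{cases}
\end{align}
\end{theorem}

\begin{remark}
Theorem \ref{mainth} implies Theorem \ref{fiveth}, because the three lines of (\ref{DN}) are contained in (d), (a), and (c), respectively.

The disjointness of the families is elementary. The number $c_2$ is zero on (d), negative on (e), and positive on the other three. On (b), put $\beta^2=-(4K^2+\omega)/2\in(0,4K^2)$. Then $\alpha=2K\beta^2/c_2\geq2K$, so $\omega>-3\alpha^2$. Thus neither (a) nor (b) meets (c). Finally, the arithmetic-geometric mean inequality gives $|\omega|^3=(4K^2+\beta^2+\beta^2)^3>27\alpha^2c_2^2$ on (b), whereas $|\omega|^3=27\alpha^2c_2^2$ on (a).
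\end{remark}

\section{Eigenfunctions and spectral functions}\label{eigensec}

Let $q$ be a solution in the quarter plane and let $k\in\C_+=\{\im k>0\}$. We write the Lax pair of (\ref{nls}) as $\mu_x=X\mu$, $\mu_t=Y\mu$, where $\mu=(\mu_1,\mu_2)^T$ and
\begin{align*}
X=\begin{pmatrix}-2ik & q\\ \bar q & 0\end{pmatrix}, \qquad
Y=\begin{pmatrix}-i(4k^2+|q|^2) & 2kq+iq_x\\ 2k\bar q-i\bar q_x & i|q|^2\end{pmatrix}.
\end{align*}
Equation (\ref{nls}) is equivalent to $X_t-Y_x+[X,Y]=0$.

For each $t$, let $\mu(x,t,k)$ be the Jost solution, that is, the unique solution of $\mu_x=X\mu$ which tends to $(0,1)^T$ as $x\to\infty$. It is given by the Neumann series of the Volterra system
\begin{align*}
\mu_1(x)=-\int_x^\infty e^{2ik(y-x)}q(y,t)\mu_2(y)\,dy, \qquad
\mu_2(x)=1-\int_x^\infty \bar q(y,t)\mu_1(y)\,dy.
\end{align*}
The series converges uniformly in $k\in\C_+$ because $q(\cdot,t)\in L^1$. Hence the spectral functions
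$$b(t,k)=\mu_1(0,t,k), \qquad a(t,k)=\mu_2(0,t,k)$$
are analytic in $\C_+$. We need two standard facts about them.

\begin{lemma}\label{jostlemma}
For $t\geq0$ and $k\in\C_+$,
\begin{align}\label{ab}
|a|^2-|b|^2\geq1 \qquad\text{and}\qquad
\partial_t\begin{pmatrix}b\\a\end{pmatrix}=Y(0,t,k)\begin{pmatrix}b\\a\end{pmatrix}.
\end{align}
\end{lemma}

\begin{proof}
The $x$-part gives $(|\mu_2|^2-|\mu_1|^2)_x=-4(\im k)|\mu_1|^2\leq0$. Since $|\mu_2|^2-|\mu_1|^2\to1$ as $x\to\infty$, the inequality follows.

Next, let $\Psi_t=Y\Psi$ with $\Psi(x,0)=I$, and set $\nu(x,t)=\Psi(x,t)\mu(x,0)$. By compatibility, $(\nu_x-X\nu)_t=Y(\nu_x-X\nu)$, so $\nu_x=X\nu$ for all $t$. The functions $q$ and $q_x$ are bounded on $[0,\infty)\times[0,t]$ (see the appendix). By dominated convergence, $Y(x,\cdot)\to\diag(-4ik^2,0)$ in $L^1([0,t])$ as $x\to\infty$. Hence $\Psi(x,t)\to\diag(e^{-4ik^2t},1)$ and $\nu(x,t)\to(0,1)^T$. Thus $\nu=\mu$, and so $\mu_t=Y\mu$.
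\end{proof}

\section{Proof of Theorem \ref{mainth}}\label{proofsec}

Assume (\ref{hyp}) and define the polynomials
$$p=2\alpha k+ic, \qquad r=2\alpha k-i\bar c, \qquad s=2k^2+\alpha^2+\frac{\omega}{2}.$$
The quartic mentioned in the introduction is
\begin{align}\label{Pdef}
P=s^2-pr=4k^4+2\omega k^2+4\alpha c_2k+\Big(\alpha^2+\frac{\omega}{2}\Big)^2-|c|^2.
\end{align}

\begin{lemma}\label{keylemma}
There is an analytic function $\Omega$ on $\C_+$ such that
\begin{align}\label{key}
\Omega^2=P, \qquad |s-\Omega|\leq|r|, \qquad \im(s-\Omega)\geq0.
\end{align}
\end{lemma}

\begin{proof}
Let $m=e^{-i\omega t}b/a$. By Lemma \ref{jostlemma}, $m$ is analytic in $\C_+$ and $|m|<1$. For fixed $k$, equations (\ref{hyp}) and (\ref{ab}) therefore give
$$\frac{a_t}{a}=rm+i\alpha^2+o(1), \qquad m_t=p-2ism-rm^2+o(1), \qquad t\to\infty.$$
The function $W=s-irm$ thus satisfies $|s-W|\leq|r|$ and
\begin{align}\label{W}
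\partial_t\log|a|=\im(s-W)+o(1), \qquad W_t=i(P-W^2)+o(1).
\end{align}

The open set $U=\{k\in\C_+ : \im s>|r|+1\}$ is nonempty, since it contains all large $k$ with $\arg k=\pi/4$. Fix $k\in U$. Then $\im W>1$ for all $t$. Let $z$ be a square root of $P(k)$ with $\im z\geq0$. By (\ref{W}), the bounded function $y=|W-z|^2$ obeys
$$y_t=2\im(W+z)\,y+o(1)\geq2y+o(1).$$
Given $\epsilon>0$, the function $e^{-2t}(y-\epsilon)$ is therefore nondecreasing for large $t$. It tends to zero, so $y\leq\epsilon$ for large $t$. Hence $W(t,k)\to z$.

The analytic functions $W(t,\cdot)$ are locally bounded in $\C_+$, uniformly in $t$, and they converge on $U$. By Vitali's theorem, they converge on all of $\C_+$ to an analytic function $\Omega$. The identity $\Omega^2=P$ extends from $U$ to $\C_+$, and clearly $|s-\Omega|\leq|r|$. Finally, (\ref{W}) shows that $\partial_t\log|a|\to\im(s-\Omega)$. This limit cannot be negative, because $|a|\geq1$.
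\end{proof}

It remains to deduce (\ref{DN}) from (\ref{key}). We first note that
\begin{align}\label{sign}
c_1\leq0.
\end{align}
Otherwise, the zero $(c_2+ic_1)/(2\alpha)$ of $r$ lies in $\C_+$, and $s-\Omega$ vanishes there by (\ref{key}). Since $\im(s-\Omega)\geq0$, the open mapping theorem gives $s\equiv\Omega$. Then $pr\equiv0$, which is false.

\subsection{$P$ has a nonreal zero}
Since $P$ has real coefficients, it has a zero $k_0\in\C_+$, and this zero has even order because $P=\Omega^2$. So $P=4(k-k_0)^2(k-\bar k_0)^2$. As $P$ has no cubic term, $\re k_0=0$ and $P=4(k^2+|k_0|^2)^2$. Comparison with (\ref{Pdef}) gives
$$\omega=4|k_0|^2>0, \qquad c_2=0, \qquad c_1^2=\alpha^2(\omega+\alpha^2).$$
In view of (\ref{sign}), the first line of (\ref{DN}) holds.

\subsection{All zeros of $P$ are real}
Denote the zeros by $e_1\leq e_2\leq e_3\leq e_4$. Then
$$\Omega=2\prod_{j=1}^4(k-e_j)^{1/2}$$
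with principal square roots, the overall sign being fixed by $|s-\Omega|\leq|r|$ for large $k$. Thus $\Omega$ extends continuously to $\R$, where (\ref{key}) still holds. If $e_3<e_4$, then $\im\Omega>0=\im s$ on $(e_3,e_4)$, contrary to (\ref{key}). Hence $e_3=e_4=:K$. Since the zeros sum to zero,
$$P=4(k-K)^2\big((k+K)^2-\beta^2\big) \quad\text{for some } \beta \text{ with } 0\leq\beta\leq2K.$$
Comparison with (\ref{Pdef}) gives
\begin{align}\label{coeff}
\omega=-4K^2-2\beta^2, \qquad \alpha c_2=2K\beta^2, \qquad
\Big(\alpha^2+\frac{\omega}{2}\Big)^2-|c|^2=4K^2(K^2-\beta^2).
\end{align}

\subsubsection{$\beta=2K$}
In this case (\ref{coeff}) gives $\omega=-12K^2\leq0$ and
$$c_2=\frac{8K^3}{\alpha}=\frac{|\omega|^{3/2}}{3\sqrt3\,\alpha}, \qquad
c_1^2=(\alpha^2-6K^2)^2+12K^4-\frac{64K^6}{\alpha^2}=\frac{(\omega+3\alpha^2)^3}{27\alpha^2}.$$
In particular, $\omega\geq-3\alpha^2$. In view of (\ref{sign}), we obtain the second line of (\ref{DN}) if $\omega<0$, and the first line if $\omega=0$.

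\subsubsection{$\beta<2K$}
For real $k$ near $K$, the function $\Omega=2(k-K)\sqrt{(k+K)^2-\beta^2}$ is real, and it changes sign at $K$. For such $k$ we also have $p=\bar r$, so that $|r|^2=s^2-\Omega^2$. The inequality $|s-\Omega|\leq|r|$ then reads $s\Omega\geq\Omega^2$. Hence $s$ changes sign at $K$ too. It follows that $s(K)=0$, and then also $r(K)=0$.

By (\ref{coeff}), $s(K)=\alpha^2-\beta^2$, so $\alpha=\beta<2K$. Therefore $\omega=-4K^2-2\alpha^2<-3\alpha^2$, and $r(K)=0$ gives
$$c=2i\alpha K=i\alpha\sqrt{-2\alpha^2-\omega}.$$
This is the third line of (\ref{DN}). Theorem \ref{mainth} is proved, and with it Theorem \ref{fiveth}. \qed

\section{Analysis of the remaining triples}\label{analysissec}

By Theorem \ref{mainth}, the families (b) and (e) contain no admissible triples. The same is true of the part of (d) with $\omega<0$, and of all triples with $\re c>0$. For each pair $(\alpha,\omega)$, exactly one candidate for $c$ is left.

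Like Theorem \ref{fiveth}, our result is a necessary condition. For $\omega>0$, the candidate is admissible, as is shown by the solution
$$q(x,t)=\frac{\sqrt{\omega}\,e^{i\omega t}}{\sinh(\sqrt{\omega}\,x+\gamma)}, \qquad \sinh\gamma=\frac{\sqrt{\omega}}{\alpha},$$
which appears in a different form in \cite{L2015b}. For $\omega<-3\alpha^2$, solutions with the behavior (\ref{single}) were constructed by Fromm \cite{F2019} in a sector near the boundary, and by Fromm, Lenells, and Quirchmayr \cite{FLQ2021} on the half-line. These works use their own regularity classes and rates of convergence. We make no claim about existence for $-3\alpha^2\leq\omega\leq0$.

\appendix
\section{Boundedness on finite time intervals}

The proof of Lemma \ref{jostlemma} used that $q$ and $q_x$ are bounded on $[0,\infty)\times[0,T]$. This is immediate if the decay in $x$ is locally uniform in $t$. In \cite{L2015}, the fact that the Jost solution satisfies the $t$-part is taken as known. However, Definition \ref{soldef} only asks for decay at each fixed time. In order to add no hypothesis, we show by a classical type of category argument that the bound is automatic.

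\begin{lemma}
If $q$ is a solution in the quarter plane and $T>0$, then $q$ and $q_x$ are bounded on $[0,\infty)\times[0,T]$.
\end{lemma}

\begin{proof}
Let $u=\chi q$, where $\chi\in C^\infty(\R)$ is real, vanishes for $x\leq1$, and equals $1$ for $x\geq2$. Then $iu_t+u_{xx}=2|u|^2u+f$ on $\R\times[0,T]$, where $f$ is smooth and supported in $1\leq x\leq2$. By the Sobolev inequality, it suffices to bound $N(t)=\|u(\cdot,t)\|_{H^2(\R)}$ on $[0,T]$. The function $N$ is finite everywhere, and it is lower semicontinuous by Fatou's lemma.

Suppose first that $N$ is bounded on a compact interval $J\subset[0,T]$. Then $2|u|^2u+f\in L^\infty(J;H^2)$, so Duhamel's formula holds on $J$ and shows that $u\in C(J;H^2)\cap C^1(J;L^2)$. We may therefore differentiate $E=\int(|u|^2+|u_x|^2+|u|^4)\,dx$, and we find
$$E'=2\im\int_1^2(\bar u-\bar u_{xx}+2|u|^2\bar u)f\,dx.$$
The right-hand side is bounded on $[0,T]$. Moreover, $\|u\|_\infty^2\leq E$ and $\||u|^2u\|_{H^2}\leq C\|u\|_\infty^2N$. Duhamel's formula and Gronwall's inequality now give
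\begin{align}\label{apriori}
N(t)\leq G(N(\tau)), \qquad t,\tau\in J,
\end{align}
with an increasing function $G$ which does not depend on $J$.

Let $B\subset[0,T]$ be the closed set of points near which $N$ is unbounded. Then (\ref{apriori}) holds for every compact interval $J\subset[0,T]$ whose interior misses $B$. Indeed, applied to compact subintervals of the interior with $\tau$ fixed, (\ref{apriori}) bounds $N$ on the interior. Since $N$ is finite at the endpoints, it is bounded on $J$.

Suppose that $B\neq\emptyset$. By Baire's theorem, there are an integer $n$ and a relatively open interval $I\subset[0,T]$ meeting $B$ such that $N\leq n$ on $B\cap I$. Each $t\in I\setminus B$ is joined to some $\tau\in B\cap I$ by an interval whose interior misses $B$, so $N(t)\leq G(n)$. Thus $N$ is bounded on $I$, which contradicts $B\cap I\neq\emptyset$. Hence $B$ is empty, and $N$ is bounded by compactness.
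\end{proof}

\end{document}
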